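\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ra}{Re}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title[Hyperlinear extensions of stable groups]{Hyperlinearity versus Virtual Splitting for Extensions of Stable Property (T) Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

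\begin{document}

\begin{abstract}
Let $\Gamma$ be a property (T) group which is flexibly HS-stable, or only weakly ucp-stable. We prove that a central extension of $\Gamma$ is hyperlinear if and only if $\Gamma$ is residually finite and the extension splits over a finite index subgroup. The kernel may be any countable abelian group. More generally, it may be any countable normal subgroup carrying a mean invariant under translation and conjugation. In the flexibly stable case, property (T;FD) can replace property (T). This contains the non-hyperlinearity theorems of Dogon and of Dogon and Vigdorovich. With no spectral gap assumption at all, we show that such an extension of a weakly ucp-stable group is weakly ucp-stable, and is hyperlinear exactly when it has Kirchberg's factorization property.
\end{abstract}

\maketitle

\section{Introduction}

A group is hyperlinear if its multiplication can be modelled by unitary matrices, up to errors which are small in the normalized Hilbert--Schmidt norm. Non-hyperlinear groups were recently obtained by Alekseev, Liu and Thom \cite{ALT}, completing a conditional construction of Thom \cite{Th2}. It remains to decide which groups in a given natural family are hyperlinear. Central extensions of rigid groups form a basic test case (see \cite{De}, \cite{Th1}, \cite{CF}). In this paper we settle this case whenever the quotient group is stable.

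All groups are countable unless stated otherwise. We write $\tau$ for the normalized trace on $M_d(\C)$, and $\|x\|_2=\tau(x^*x)^{1/2}$.

\begin{defin}
A sequence of maps $\varphi_k:\Gamma\to U(d_k)$ is an \textbf{asymptotic homomorphism} if $\|\varphi_k(g)\varphi_k(h)-\varphi_k(gh)\|_2\to0$ for all $g,h\in\Gamma$. It is a \textbf{hyperlinear approximation} if moreover $\liminf_k\|\varphi_k(g)-1\|_2\ge\sqrt2$ for $g\ne1$. A group with a hyperlinear approximation is \textbf{hyperlinear}.
\end{defin}

Throughout, $\R$ denotes one of three classes of unitary representations: all of them, the finite dimensional ones, or the finite dimensional ones with finite image.

\begin{defin}
A group $\Gamma$ is \textbf{weakly $\R$-stable} if for every hyperlinear approximation $\varphi_k:\Gamma\to U(d_k)$ there are representations $\rho_k:\Gamma\to U(\mathcal H_k)$ in $\R$ and isometries $V_k:\C^{d_k}\to\mathcal H_k$ such that
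$$\|\varphi_k(g)-V_k^*\rho_k(g)V_k\|_2\to0\quad\text{for all }g\in\Gamma.$$
A finitely generated group has \textbf{spectral gap in $\R$} if the representations in $\R$ without nonzero invariant vectors have a common Kazhdan constant.
\end{defin}

For the first class, weak $\R$-stability is the \emph{weak ucp-stability} of \cite{Do}. \emph{Flexible HS-stability} \cite{BL} asks for such corrections of all asymptotic homomorphisms, with $\dim\mathcal H_k/d_k\to1$. It therefore implies weak $\R$-stability for the first two classes. Spectral gap in the three classes is, respectively, property (T), property (T;FD) of Lubotzky and Zimmer \cite{LZ}, and property $(\tau)$.

Consider an extension
\begin{equation}\label{eq:ext}
1\longrightarrow N\longrightarrow G\overset{q}{\longrightarrow}\Gamma\longrightarrow1.
\end{equation}
Building on work of Ioana, Spaas and Wiersma \cite{ISW}, Dogon \cite[Theorems 1.3 and 1.6]{Do} proved that $G$ is not hyperlinear under the following assumptions: $\Gamma$ has property (T) and is weakly ucp-stable; the extension is central and non-split; $N$ is torsion-free; and either $\Gamma$ is perfect, or $N=\Z$ and $G$ has property (T). Dogon and Vigdorovich \cite[Theorem 1.3]{DV} treated flexibly HS-stable groups with property (T;FD). They showed that if $N=\Z$ is central and $G$ has finite abelianization, then $G/m\Z$ is not hyperlinear for some $m$. Both arguments use nontrivial cocycles tending to the trivial one, so neither decides the hyperlinearity of a prescribed finite central extension.

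We give a necessary and sufficient condition, valid for the following class of kernels.

\begin{defin}
A normal subgroup $N$ of $G$ is \textbf{weakly central} if there is a mean on $N$ which is invariant under left translation by $N$ and under conjugation by $G$. The extension \eqref{eq:ext} \textbf{virtually splits} if there is a subgroup $\Lambda\le G$ such that $\Lambda\cap N=\{1\}$ and $q(\Lambda)$ has finite index in $\Gamma$.
\end{defin}

The condition on $N$ is the one used by Tucker-Drob \cite{TD} to define the inner radical. It holds if $N$ is central, if $N$ is finite, if every element of $N$ has a finite conjugacy class in $G$, or if $N$ and $G/NC_G(N)$ are amenable (see Section \ref{sec:wc}). Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finitely generated, weakly $\R$-stable group with spectral gap in $\R$. For instance, $\Gamma$ may be a weakly ucp-stable group with property (T), or a flexibly HS-stable group with property (T;FD). For every extension \eqref{eq:ext} with $N$ weakly central, the following are equivalent:
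\begin{enumerate}
\item $G$ is hyperlinear;
\item $G$ is sofic;
\item $\Gamma$ is residually finite and the extension virtually splits.
\end{enumerate}
\end{thm}

The extensions considered in \cite{Do} and \cite{DV} never virtually split, so both theorems are special cases (see Section \ref{sec:cons}). For finite $N$, the theorem says that $G$ is hyperlinear if and only if it is residually finite. The equivalence of (1) and (2) fails for groups in general \cite{BJ}.

Like its predecessors, Theorem \ref{thm:main} takes stability as a hypothesis, and we do not establish stability of any new Kazhdan group. For stability in permutations, and its relation to the soficity of central extensions, see \cite{GT} and \cite{Th3}.

The spectral gap assumption can be removed altogether, at the price of a weaker conclusion. Recall that $G$ has \emph{Kirchberg's factorization property} if there are unital completely positive (ucp) maps $C^*(G)\to M_{d_k}(\C)$ which are asymptotically multiplicative in $\|\cdot\|_2$ and whose traces converge to the regular trace. For Kazhdan groups this is equivalent to residual finiteness \cite{Ki}.

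\begin{thm}\label{thm:noT}
Let $\Gamma$ be any weakly ucp-stable group, and let \eqref{eq:ext} be an extension with $N$ weakly central. Then $G$ is weakly ucp-stable. Moreover, $G$ is hyperlinear if and only if it has the factorization property.
\end{thm}

The closest earlier permanence result that we know of concerns the local lifting property. Fournier-Facio and Willett \cite[Section 3.10]{FW} pass it to a central extension, provided that all the associated twisted group C$^*$-algebras have it.

The proofs go as follows. To treat a cocycle $c$ which is far from the trivial one, we tensor a matrix model of $c$ with an exact projective representation for $\overline c$. We correct the product by stability, and then remove the second factor with a partial trace. This last step is a form of the familiar averaging which turns completely positive maps into multipliers. As in Kirchberg's argument \cite{Ki}, spectral gap then produces a finite dimensional projective representation with cocycle exactly $c$.

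For a weakly central kernel, stability gives positive definite functions on $G$ which tend to $1$ and are square summable on $N$. By summing products of two such functions along the cosets of $N$, we find a section of $q$ whose cocycle takes finitely many values. An argument of Fujiwara and Kapovich \cite{FK} on quasi-homomorphisms then reduces the problem to the central case. The idea of using stability to extend the reach of property (T;FD) comes from \cite{DV}.

\subsection*{Twisted group algebras}
For a cocycle $c\in Z^2(\Gamma,\T)$, let $L_c(\Gamma)$ denote the twisted group von Neumann algebra.

\begin{cor}\label{cor:twist}
Let $\Gamma$ be as in Theorem \ref{thm:main}. Then $L_c(\Gamma)$ is Connes embeddable if and only if $\Gamma$ is residually finite and $c$ is a coboundary on some finite index subgroup.
\end{cor}

\subsection*{Kernels which are not amenable}
Weakly central subgroups are amenable. When the outer action is finite, this restriction is not needed.

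\begin{cor}\label{cor:out}
Let $\Gamma$ be as in Theorem \ref{thm:main}, and let \eqref{eq:ext} be any extension for which $\Gamma\to\Out(N)$ has finite image. Then $G$ is hyperlinear if and only if $N$ is hyperlinear, $\Gamma$ is residually finite, and $G$ has a finite index subgroup of the form $N\times\Lambda$.
\end{cor}

\subsection*{The role of the hypotheses}
It is natural to ask whether the theorems hold for all amenable kernels, and whether Theorem \ref{thm:main} holds without spectral gap. Both answers are negative.

\begin{prop}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item Every infinite residually finite group with spectral gap in $\R$ has a residually finite extension with abelian kernel which does not virtually split.
\item There is an extension of a weakly ucp-stable group by $\Z^2$ which is not weakly ucp-stable.
\item There is a finitely generated flexibly HS-stable group with a central extension by $\Z/2$ which is hyperlinear but does not virtually split.
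\end{enumerate}
\end{prop}

\subsection*{Outline}
Section \ref{sec:prelim} collects the tools we need. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and its consequences and Proposition \ref{prop:sharp} in Section \ref{sec:cons}. Section \ref{sec:noT} contains the proof of Theorem \ref{thm:noT}. A cohomological lemma is postponed to Section \ref{sec:coh}.

\section{Preliminaries}\label{sec:prelim}

\subsection{von Neumann algebras and positive definite maps}
We refer to \cite{BO} for background. Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. A \emph{matrix ultraproduct} is a tracial ultraproduct $\M=\prod_{m\to\omega}M_{d_m}(\C)$. Nonzero corners of $\M$, with their normalized traces, and the algebras $M_n(\C)\otimes\M$ are again matrix ultraproducts. For elements $x=(x_m)$ and $y=(y_m)$ of two matrix ultraproducts, we put $x\otimes y=(x_m\otimes y_m)$. We write $\overline x$ for the entrywise complex conjugate of $x$.

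A separable tracial von Neumann algebra is \emph{Connes embeddable} if it has a trace preserving embedding in a matrix ultraproduct. This property passes to tensor products and corners. We call a homomorphism $\pi:G\to U(\M)$ \emph{regular} if $\tau(\pi(g))=0$ for $g\neq1$. A group $G$ is hyperlinear if and only if it has a regular homomorphism, that is, if and only if $L(G)$ is Connes embeddable \cite{Ra}. We also use the following result.

\begin{lem}[Thom {\cite[Lemma 3.4]{Th1}}]\label{lem:Thom}
If the central extension of $\Gamma$ defined by $c\in Z^2(\Gamma,A)$ is hyperlinear, then $L_{\chi\circ c}(\Gamma)$ is Connes embeddable for every $\chi\in\widehat A$.
\end{lem}

A map $\psi$ from a group $E$ to a C$^*$-algebra is \emph{positive definite} if all finite matrices $[\psi(g_i^{-1}g_j)]$ are positive. By the Naimark--Stinespring theorem, the positive definite maps $E\to M_n(\C)$ with $\psi(1)=1$ are the compressions of unitary representations. They are also the restrictions of ucp maps on $C^*(E)$.

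\begin{lem}\label{lem:slice}
Let $(Q,\tau)$ be a tracial von Neumann algebra and $E$ a group, possibly uncountable. If $\psi:E\to M_n(\C)\otimes Q$ is positive definite and $\pi:E\to U(Q)$ is a homomorphism, then $\theta(g)=(\id\otimes\tau)\big(\psi(g)(1\otimes\pi(g)^*)\big)$ is positive definite.
\end{lem}

\begin{proof}
Since $\tau$ is a trace,
$$\theta(g^{-1}h)=(\id\otimes\tau)\big((1\otimes\pi(g))\,\psi(g^{-1}h)\,(1\otimes\pi(h))^*\big).$$
The claim follows because $\id\otimes\tau$ is completely positive.
\end{proof}

The next lemma is Connes' device for replacing vectors by projections.

\begin{lem}\label{lem:Connes}
Let $(Q,\tau)$ be tracial, let $\xi\in Q$ satisfy $\|\xi\|_2=1$, and put $p_t=1_{(t,\infty)}(\xi\xi^*)$. Then $\int_0^\infty p_t\,dt=\xi\xi^*$. For $x\in Q$ and $w\in U(Q)$,
$$\int_0^\infty\|xp_t\|_2^2\,dt=\|x\xi\|_2^2,\qquad\int_0^\infty\|[w,p_t]\|_2^2\,dt\le3\|[w,\xi]\|_2^{1/2}.$$
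\end{lem}

\begin{proof}
The two identities follow from the spectral theorem. Let $h=(\xi\xi^*)^{1/2}$ and $h'=whw^*$. By \cite[Lemma 1.2.6]{Co}, the last integral is at most $\|h-h'\|_2\|h+h'\|_2\le2\|h-h'\|_2$. By the Powers--St\o rmer inequality, $\|h-h'\|_2^2\le\|h^2-h'^2\|_1\le2\|[w,\xi]\|_2$.
\end{proof}

\subsection{Stability and spectral gap}
Each class $\R$ is closed under tensor products, conjugates, subrepresentations, restriction, and induction from finite index subgroups.

Call $\phi:\Gamma\to\C$ \emph{admissible} if it lies in the pointwise closure of the functions $\gamma\mapsto\langle\rho(\gamma)\zeta,\zeta\rangle$ with $\rho\in\R$. The group $\Gamma$ has spectral gap in $\R$ exactly when there are a finite set $S\subset\Gamma$ and $C>0$ such that
\begin{equation}\label{eq:gap}
\phi(1)-\Ra\phi(\gamma)\le C\sum_{s\in S}\big(\phi(1)-\Ra\phi(s)\big)
\end{equation}
for all admissible $\phi$ and all $\gamma\in\Gamma$. Indeed, $2(\phi(1)-\Ra\phi(\gamma))=\|\rho(\gamma)\zeta-\zeta\|^2$ for a matrix coefficient, and the supremum of $\|\rho(\gamma)\zeta-\zeta\|$ over $\gamma$ lies between one and two times the distance from $\zeta$ to the invariant vectors. The inequality passes to pointwise limits.

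An \emph{$\R$-map} into a matrix ultraproduct $\M$ is a map of the form
$$\psi(\gamma)=(V_m^*\rho_m(\gamma)V_m)_m,$$
where $\rho_m:\Gamma\to U(\mathcal H_m)$ lies in $\R$ and the operators $V_m:\C^{d_m}\to\mathcal H_m$ are uniformly bounded. It is \emph{unital} if the $V_m$ are isometries. Such maps are positive definite. Positive multiples, conjugates, tensor products and compressions of $\R$-maps are $\R$-maps, and an $\R$-map into a corner of $\M$ is an $\R$-map into $\M$.

\begin{lem}\label{lem:pair}
If $\psi,\psi':\Gamma\to\M$ are $\R$-maps, then $\gamma\mapsto\tau(\psi(\gamma)\psi'(\gamma)^*)$ is admissible.
\end{lem}

\begin{proof}
Put $X_m=d_m^{-1/2}V_m(V_m')^*$. The function is the limit along $\omega$ of the functions $\Tr(X_m^*\rho_m(\gamma)X_m\rho_m'(\gamma)^*)$, which are matrix coefficients of $\rho_m\otimes\overline{\rho_m'}$.
\end{proof}

The following is a variant of \cite[Proposition 3.2]{Do}.

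\begin{lem}\label{lem:stab}
Let $\varphi_k:\Gamma\to\M_k$ be maps into the unit balls of matrix ultraproducts. Suppose that, for all $g,h\in\Gamma$ and $\gamma\neq1$,
$$\|\varphi_k(g)\varphi_k(h)-\varphi_k(gh)\|_2\to0,\quad\|\varphi_k(g)^*\varphi_k(g)-1\|_2\to0,\quad\tau(\varphi_k(\gamma))\to0.$$
Then $\Gamma$ is hyperlinear. If $\Gamma$ is weakly $\R$-stable, there are unital $\R$-maps $\psi_k:\Gamma\to\M_k$ with $\|\psi_k(g)-\varphi_k(g)\|_2\to0$ for all $g$.
\end{lem}

\begin{proof}
By polar decomposition, we may assume that each $\varphi_k(g)$ is unitary and represented by unitary matrices $\varphi_{k,m}(g)$. Suitable indices $m(k)$ give a hyperlinear approximation $\varphi_{k,m(k)}$.

Assume stability, and fix a finite set $E\subset\Gamma$ and $\epsilon>0$. There are a finite set $F\subset\Gamma$ and $\delta>0$ with the following property. If $\varphi:\Gamma\to U(d)$ is $\delta$-multiplicative on $F$ and $|\tau\circ\varphi|<\delta$ on $F\setminus\{1\}$, then $\varphi$ is $\epsilon$-close on $E$ to a compression of a representation in $\R$. Otherwise a sequence of counterexamples would be a hyperlinear approximation with no correction. For all large $k$, this property applies to $\varphi_{k,m}$ for $\omega$-almost every $m$. It gives a unital $\R$-map which is $\epsilon$-close to $\varphi_k$ on $E$. Now let $E$ increase and $\epsilon$ decrease slowly with $k$.
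\end{proof}

\begin{lem}\label{lem:index}
Let $\Gamma$ be as in Theorem \ref{thm:main}. Every finite index subgroup $\Gamma_0$ satisfies the same hypotheses and has finite abelianization. If $\Gamma$ is hyperlinear, then it is residually finite.
\end{lem}

\begin{proof}
Choose a set $T\ni1$ of representatives for $\Gamma/\Gamma_0$. The formula for an induced representation turns a hyperlinear approximation of $\Gamma_0$ into one of $\Gamma$. Correct the latter, restrict to $\Gamma_0$, and compress to the block indexed by $1$. This proves stability.

For spectral gap, let $\zeta$ be a vector of a representation $\rho\in\R$ of $\Gamma_0$. Apply \eqref{eq:gap} to the vector $\sum_{t\in T}t\otimes\zeta$ of the induced representation. An element $\gamma\in\Gamma_0$ moves this vector by at least $\|\rho(\gamma)\zeta-\zeta\|$. So \eqref{eq:gap} holds for $\Gamma_0$, with the finite set $T^{-1}ST\cap\Gamma_0$ and a larger constant. Applying it to characters of finite order shows that $\Gamma_0$ does not surject onto $\Z$.

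When $\R$ is the class of all representations, the last statement is \cite[Proposition 1.11]{Do}, where it is attributed to Thom. In the other two cases, the corrections of a hyperlinear approximation are finite dimensional representations which separate points, and Malcev's theorem applies.
\end{proof}

\subsection{Weakly central subgroups}\label{sec:wc}
By definition, $N$ is weakly central when the affine action of $N\rtimes G$ on $N$ has an invariant mean. Equivalently, there are finitely supported unit vectors $f_j\in\ell^2(N)$ such that
\begin{equation}\label{eq:Reiter}
\|f_j(n^{-1}\,\cdot\,)-f_j\|\to0,\qquad\|f_j(g\,\cdot\,g^{-1})-f_j\|\to0\qquad(n\in N,\ g\in G).
\end{equation}

If $N$ is amenable, its two-sided invariant means form a nonempty compact convex set, on which $G$ acts through $G/NC_G(N)$. So $N$ is weakly central whenever this quotient is also amenable. Weak centrality passes to increasing unions, by taking a limit of means. This accounts for all the examples in the introduction. Indeed, a normal subgroup whose elements have finite conjugacy classes in $G$ is an increasing union of normal subgroups with centralizers of finite index, and these are virtually abelian.

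\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $\Gamma$ satisfies the hypotheses of Theorem \ref{thm:main}, and $S,C$ are as in \eqref{eq:gap}. We begin with the statement which handles central extensions. Cocycles are normalized throughout.

\begin{prop}\label{prop:twist}
Let $c\in Z^2(\Gamma,\T)$. If $L_c(\Gamma)$ is Connes embeddable, then $c$ is the cocycle of a nonzero finite dimensional projective unitary representation.
\end{prop}

\begin{proof}
There are a matrix ultraproduct $\M$ and a map $\pi:\Gamma\to U(\M)$ with $\pi(g)\pi(h)=c(g,h)\pi(gh)$ and $\tau(\pi(g))=0$ for $g\ne1$. Lifting $\pi$ to unitary matrices and passing to a subsequence, we obtain maps $a_k:\Gamma\to U(n_k)$ with
$$\|a_k(g)a_k(h)-c(g,h)a_k(gh)\|_2\to0.$$
The maps $a_k\otimes\overline\pi:\Gamma\to M_{n_k}(\C)\otimes\M$ satisfy the assumptions of Lemma \ref{lem:stab}, because the two cocycles cancel. Let $\psi_k$ be the resulting unital $\R$-maps, and put
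$$\theta_k(g)=(\id\otimes\tau)\big(\psi_k(g)(1\otimes\overline\pi(g)^*)\big)\in M_{n_k}(\C),\qquad\phi_k(g)=\|\theta_k(g)\|_2^2.$$
Then $\theta_k(1)=1$ and $\|\theta_k(g)-a_k(g)\|_2\to0$. Hence $\phi_k(1)=1$ and $\phi_k\to1$ pointwise.

We claim that $\phi_k$ is admissible. Let $\Omega=n_k^{-1/2}\sum_i\delta_i\otimes\delta_i\in\C^{n_k}\otimes\C^{n_k}$, so that $\langle(x\otimes\overline x)\Omega,\Omega\rangle=\|x\|_2^2$. Compress $\psi_k\otimes\overline{\psi_k}$ to the vector $\Omega$ in its two $M_{n_k}(\C)$ legs. This gives an $\R$-map $\psi'$ with
$$\phi_k(g)=\tau\big(\psi'(g)\,(\overline\pi\otimes\pi)(g)^*\big).$$
Now $\overline\pi\otimes\pi$ is a regular homomorphism of $\Gamma$. By Lemma \ref{lem:stab}, applied to a constant sequence, it is a pointwise $\|\cdot\|_2$-limit of $\R$-maps. The claim follows from Lemma \ref{lem:pair}. By \eqref{eq:gap}, we can thus fix $k$ with $\phi_k\ge1/2$ on all of $\Gamma$.

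Let $E=\T\times\Gamma$, with product $(z,g)(z',h)=(zz'c(g,h),gh)$. The map $(z,g)\mapsto\overline z\,\overline\pi(g)$ is a homomorphism on $E$. By Lemma \ref{lem:slice}, $(z,g)\mapsto z\theta_k(g)$ is positive definite. In its minimal dilation, the central element $(z,1)$ acts as the scalar $z$. So there are a projective representation $\sigma$ of $\Gamma$ with cocycle $c$ and an isometry $W$ such that $\theta_k(g)=W^*\sigma(g)W$. The finite rank projection $P=WW^*$ satisfies
$$\Tr(\sigma(g)P\sigma(g)^*P)=n_k\phi_k(g)\ge n_k/2\qquad(g\in\Gamma).$$
Let $X$ be the element of least Hilbert--Schmidt norm in the closed convex hull of the operators $\sigma(g)P\sigma(g)^*$. It is positive and compact, it commutes with $\sigma$, and $\Tr(XP)\ge n_k/2$. An eigenspace of $X$ for a nonzero eigenvalue is the required representation.
\end{proof}

Next we reduce weakly central kernels to central ones.

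\begin{prop}\label{prop:reduce}
Suppose that in \eqref{eq:ext} the group $G$ is hyperlinear and $N$ is weakly central. Then $\Gamma$ is hyperlinear. Moreover, there is a subgroup $L\le G$ such that $q(L)$ has finite index in $\Gamma$ and $L\cap N$ is central in $L$.
\end{prop}

We prove two lemmas first, under the assumptions of the proposition. Maps defined on $\Gamma$ are regarded as maps on $G$ through $q$.

\begin{lem}\label{lem:corner}
The group $\Gamma$ is hyperlinear. For every regular homomorphism $\pi:G\to U(\M)$, there are nonzero projections $e_k\in\pi(N)''$ and unital $\R$-maps $\psi_k:\Gamma\to e_k\M e_k$ such that
\begin{equation}\label{eq:corner}
\|\psi_k(g)-e_k\pi(g)\|_2=o(\|e_k\|_2)\quad\text{for all }g\in G.
\end{equation}
All norms and traces here are those of $\M$.
\end{lem}

\begin{proof}
Let $\xi_j=\sum_nf_j(n)\pi(n)$, with $f_j$ as in \eqref{eq:Reiter}. Since the elements $\pi(g)$ are orthonormal, we have $\|\xi_j\|_2=1$, $\|[\pi(g),\xi_j]\|_2\to0$ for $g\in G$, and $\|\pi(n)\xi_j-\xi_j\|_2\to0$ for $n\in N$.

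Let $F\subset G$ be finite and let $\epsilon>0$. For large $j$, the projections $p_t$ associated with $\xi_j$ in Lemma \ref{lem:Connes} satisfy
$$\int_0^\infty\Big(\sum_{g\in F}\|[\pi(g),p_t]\|_2^2+\sum_{n\in F\cap N}\|\pi(n)p_t-p_t\|_2^2\Big)dt<\epsilon=\epsilon\int_0^\infty\tau(p_t)\,dt.$$
The same strict inequality holds between the integrands for some $t$, and then $p_t\neq0$. We thus obtain nonzero projections $e_k\in\pi(N)''$ with
$$\|[\pi(g),e_k]\|_2=o(\|e_k\|_2),\qquad\|\pi(n)e_k-e_k\|_2=o(\|e_k\|_2)\qquad(g\in G,\ n\in N).$$
In the normalized $2$-norm of $e_k\M e_k$, the contractions $e_k\pi(g)e_k$ are therefore asymptotically unitary and multiplicative, and asymptotically depend only on $q(g)$. Their traces vanish for $g\notin N$. Compose with a section of $q$ and apply Lemma \ref{lem:stab}.
\end{proof}

For $\eta:G\to\C$ summable on each coset of $N$, put $q_*\eta(\gamma)=\sum_{q(g)=\gamma}\eta(g)$.

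\begin{lem}\label{lem:push}
Let $\pi:G\to U(\M)$ be a regular homomorphism, and let $\psi:\Gamma\to\M$ be an $\R$-map. If $\eta(g)=\tau(\psi(g)\pi(g)^*)$ is summable on each coset of $N$, then $q_*\eta$ is admissible.
\end{lem}

\begin{proof}
Take $e_k,\psi_k$ from Lemma \ref{lem:corner}, and fix $g\in G$. The Fourier expansion $e_k=\sum_{n\in N}\tau(e_k\pi(n))\pi(n)^*$ converges in $\|\cdot\|_2$. Hence
$$\frac{\tau(\psi(g)\pi(g)^*e_k)}{\tau(e_k)}=\sum_{n\in N}\frac{\tau(e_k\pi(n))}{\tau(e_k)}\,\eta(ng).$$
The coefficients on the right have modulus at most $1$. They tend to $1$ by \eqref{eq:corner}, since $\psi_k(n)=e_k$. So the sum tends to $q_*\eta(q(g))$.

The element $x_k=e_k\pi(g)-\psi_k(g)$ satisfies $x_k=e_kx_k$, so that
\begin{equation}\label{eq:L1}
\|x_k\|_1\le\|e_k\|_2\|x_k\|_2=o(\tau(e_k)).
\end{equation}
Consequently $q_*\eta(\gamma)=\lim_k\tau(\psi(\gamma)\psi_k(\gamma)^*)/\tau(e_k)$, and Lemma \ref{lem:pair} applies.
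\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
Fix a regular homomorphism $\pi$ of $G$, take $e_k,\psi_k$ from Lemma \ref{lem:corner}, and put
$$\theta_k(g)=\frac{\tau(\psi_k(g)\pi(g)^*)}{\tau(e_k)}\qquad(g\in G).$$
These functions are positive definite by Lemma \ref{lem:slice}. They satisfy $\theta_k(1)=1$, and they tend to $1$ pointwise by \eqref{eq:L1}.

\smallskip
\emph{Step 1: for some $l$, the function $|\theta_l|$ is close to $1$ somewhere on every coset.}
For fixed $g$, the numbers $\theta_k(ng)$ are the Fourier coefficients of $\psi_k(g)\pi(g)^*/\tau(e_k)$ with respect to the orthonormal family $(\pi(n))_{n\in N}$. Put $\Phi_k=q_*(|\theta_k|^2)$. Bessel's inequality, together with Parseval's identity for $e_k\in\pi(N)''$, gives
\begin{equation}\label{eq:Bessel}
\Phi_k(\gamma)\le\frac1{\tau(e_k)}=\Phi_k(1)\qquad(\gamma\in\Gamma).
\end{equation}
Bessel's inequality and \eqref{eq:corner} also give
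$$\sum_{n\in N}|\theta_k(ng)-\theta_k(n)|^2\le\frac{\|\psi_k(g)\pi(g)^*-e_k\|_2^2}{\tau(e_k)^2}=o(\Phi_k(1)).$$
Hence $\Phi_k(\gamma)/\Phi_k(1)\to1$ for each $\gamma$. Let $\delta=1/100$, and fix $k$ such that
$$C\sum_{s\in S}\big(\Phi_k(1)-\Phi_k(s)\big)<\delta\,\Phi_k(1).$$

Now put $\Psi_l=q_*(|\theta_k|^2|\theta_l|^2)$. This function is admissible. Indeed, apply Lemma \ref{lem:push} to the regular homomorphism $\pi\otimes\overline\pi\otimes\pi\otimes\overline\pi$ and to a positive multiple of the $\R$-map $\psi_k\otimes\overline{\psi_k}\otimes\psi_l\otimes\overline{\psi_l}$. By dominated convergence, $\Psi_l\to\Phi_k$ pointwise as $l\to\infty$. So we can fix $l$ with
$$\Psi_l(1)-C\sum_{s\in S}\big(\Psi_l(1)-\Psi_l(s)\big)>(1-\delta)\Phi_k(1).$$
By \eqref{eq:gap} and \eqref{eq:Bessel}, we have $\Psi_l(\gamma)>(1-\delta)\Phi_k(\gamma)$ for \emph{every} $\gamma\in\Gamma$. Comparing these two sums term by term, we see that every coset of $N$ contains an element $g$ with $|\theta_l(g)|^2>1-\delta$.

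\smallskip
\emph{Step 2: a section with finitely many defects.}
Write $\theta_l(g)=\langle\rho(g)\zeta,\zeta\rangle$ for a unitary representation $\rho$ of $G$ and a unit vector $\zeta$. Put
$$\ell(g)=\min_{z\in\T}\|\rho(g)\zeta-z\zeta\|=(2-2|\theta_l(g)|)^{1/2}.$$
Then $\ell(gh)\le\ell(g)+\ell(h)$ and $\ell(g^{-1})=\ell(g)$. The set $D=\{n\in N:\ell(n)\le1\}$ is finite, because $\theta_l$ is square summable on $N$.

By Step 1, there is a section $\sigma$ of $q$ with $\sigma(1)=1$ and $\ell(\sigma(\gamma))\le1/5$ for all $\gamma$. Let $B\subset N$ be the set of values of
$$b(\gamma,\gamma')=\sigma(\gamma)\sigma(\gamma')\sigma(\gamma\gamma')^{-1}.$$
Since $\ell\le3/5$ on $B$, we have
\begin{equation}\label{eq:defect}
\sigma(\gamma)B\sigma(\gamma)^{-1}\subset D\qquad(\gamma\in\Gamma).
\end{equation}
In particular, $B$ is finite.

\smallskip
\emph{Step 3: passing to a centralizer} (cf.\ \cite{FK}).
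Let $K$ be the subgroup generated by $B$. The identities
\begin{gather*}
\sigma(\gamma)b(\gamma',\gamma'')\sigma(\gamma)^{-1}=b(\gamma,\gamma')\,b(\gamma\gamma',\gamma'')\,b(\gamma,\gamma'\gamma'')^{-1},\\
\sigma(\gamma)^{-1}=\sigma(\gamma^{-1})\,b(\gamma,\gamma^{-1})^{-1}
\end{gather*}
show that each $\sigma(\gamma)$ normalizes $K$. Hence $H=K\sigma(\Gamma)$ is a subgroup with $H\cap N=K$ and $H/K\cong\Gamma$.

By \eqref{eq:defect}, the elements $\sigma(\gamma)$ induce only finitely many automorphisms of $K$. So the kernel of $\Gamma\to\Out(K)$ has finite index. This kernel equals $q(L)$, where $L=C_H(K)$. Finally, $L\cap N$ is the centre of $K$, which is central in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)$\Rightarrow$(3). By Proposition \ref{prop:reduce} and Lemma \ref{lem:index}, $\Gamma$ is residually finite. Take $L$ from Proposition \ref{prop:reduce}. It is a hyperlinear central extension of $\Gamma_0=q(L)$ by $A=L\cap N$. Let $c\in Z^2(\Gamma_0,A)$ be a cocycle for this extension.

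By Lemma \ref{lem:index}, $\Gamma_0$ satisfies the hypotheses of this section. Lemma \ref{lem:Thom} and Proposition \ref{prop:twist} show that, for each $\chi\in\widehat A$, the cocycle $\chi\circ c$ comes from a finite dimensional projective representation of $\Gamma_0$. By Lemma \ref{lem:coh} below, $c$ is a coboundary on a finite index subgroup. A splitting over that subgroup is a virtual splitting of \eqref{eq:ext}.

(3)$\Rightarrow$(2). Let $\Lambda$ be a virtual splitting. Identify $N\Lambda/\Lambda$ with $N$. Then $N$ acts by translation and $\Lambda$ by conjugation, so $N\Lambda/\Lambda$ carries an $N\Lambda$-invariant mean. Averaging over the finitely many cosets of $N\Lambda$ gives a $G$-invariant mean on $G/\Lambda$.

Choose F\o lner sets $F_k\subset G/\Lambda$, and extend the partial action of each $g\in G$ on $F_k$ to a permutation. This is an asymptotic action. Each $n\in N\setminus\{1\}$ fixes only $o(|F_k|)$ points, since $N$ meets every conjugate of $\Lambda$ trivially. Let $\Gamma_k$ be a decreasing sequence of finite index normal subgroups of $\Gamma$ with trivial intersection. The product actions on $F_k\times\Gamma/\Gamma_k$ form a sofic approximation of $G$.

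(2)$\Rightarrow$(1) holds for all groups \cite{ES}.
\end{proof}

\section{Consequences and examples}\label{sec:cons}

We first recover the earlier theorems. Suppose that \eqref{eq:ext} is central and virtually splits. By the transfer, its class in $H^2(\Gamma,N)$ has finite order. If $\Gamma$ is perfect and $N$ is torsion-free, then $H^2(\Gamma,N)=\Hom(H_2(\Gamma,\Z),N)$ is torsion-free, so the extension splits. If $N=\Z$, the transfer of the projection $N\times\Lambda\to N$ is a nonzero homomorphism $G\to\Z$. Then $G$ has infinite abelianization, and in particular does not have property (T).

Thus Theorem \ref{thm:main} implies \cite[Theorems 1.3 and 1.6]{Do}. It also implies \cite[Theorem 1.3]{DV}, because $G$ is hyperlinear if all the quotients $G/m\Z$ are.

It also specifies which finite quotients fail to be hyperlinear. For example, let $\widetilde\Gamma$ be the preimage of $\Sp_{2g}(\Z)$ in the universal cover of $\Sp_{2g}(\mathbb R)$, with $g\geq2$. By Deligne's theorem \cite{De}, every finite index subgroup of $\widetilde\Gamma$ contains the central subgroup $2\Z$. So if $\Sp_{2g}(\Z)$ is weakly ucp-stable, then $\widetilde\Gamma/m\Z$ is non-hyperlinear for every $m\ge3$.

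\begin{proof}[Proof of Corollary \ref{cor:twist}]
Suppose $L_c(\Gamma)$ is Connes embeddable. The homomorphism $\overline\pi\otimes\pi$ in the proof of Proposition \ref{prop:twist} shows that $\Gamma$ is hyperlinear, so it is residually finite by Lemma \ref{lem:index}. Proposition \ref{prop:twist} and Lemma \ref{lem:coh}(1) give the assertion about $c$.

Conversely, suppose that $c$ is a coboundary on a subgroup $\Gamma_0$ of finite index $r$. The coset decomposition gives a trace preserving embedding of $L_c(\Gamma)$ in $M_r(\C)\otimes L(\Gamma_0)$. The latter is Connes embeddable when $\Gamma$ is residually finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:out}]
The group $C_G(N)$ is a central extension of the kernel $\Gamma_0$ of $\Gamma\to\Out(N)$. If $G$ is hyperlinear, so are $N$ and $C_G(N)$. By Lemma \ref{lem:index}, Theorem \ref{thm:main} applies to this extension of $\Gamma_0$. It shows that $\Gamma_0$, and hence $\Gamma$, is residually finite, and it provides $\Lambda\le C_G(N)$. The converse holds because hyperlinearity passes to direct products and, by induction of approximations, to finite index overgroups.
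\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) Write $\Gamma=F/R$ with $F$ free of finite rank $r$, and let $G=F/[R,R]$. The Magnus embedding places $G$ in $\Z^r\wr\Gamma$, which is residually finite by Gruenberg's theorem \cite{Gr}.

Suppose that $G\to\Gamma$ splits over a finite index subgroup $\Gamma_0=F_0/R$. Since $F_0$ is free, $F_0/[R,R]$ maps over $\Gamma_0$ to every extension of $\Gamma_0$ with abelian kernel. All these extensions therefore split, so $\Gamma_0$ has cohomological dimension at most one. By Stallings' theorem \cite{St}, it is free. But $\Gamma_0$ is infinite, and spectral gap forces its abelianization to be finite, as in Lemma \ref{lem:index}. This is a contradiction.

(2) The virtually free group $\SL_2(\Z)$ is weakly ucp-stable, while $\Z^2\rtimes\SL_2(\Z)$ is not. See \cite{ISW} and the introduction of \cite{Do}.

(3) The lamplighter group $\Z/2\wr\Z$ is HS-stable \cite{LV}. In the Clifford algebra, take involutions $a_i$, $i\in\Z$, with $a_ia_j=-a_ja_i$ for $i\ne j$. Let $G=\langle a_i:i\in\Z\rangle\rtimes\Z$, where $\Z$ shifts the indices. This is an amenable, hence hyperlinear, central extension of $\Z/2\wr\Z$ by $\{\pm1\}$. Every finite quotient of $G$ identifies two distinct $a_i$, and so kills $-1$. Hence the extension does not virtually split.
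\end{proof}

\section{Weak ucp-stability and the factorization property}\label{sec:noT}

Theorem \ref{thm:noT} comes from a matrix valued version of Lemma \ref{lem:corner}. We keep all the projections of Lemma \ref{lem:Connes} instead of selecting one, so that their partial traces integrate exactly to the identity.

\begin{proof}[Proof of Theorem \ref{thm:noT}]
If $G$ is not hyperlinear, it is vacuously weakly ucp-stable, and it does not have the factorization property. So assume that $G$ is hyperlinear, and let $a_k:G\to U(d_k)$ be any asymptotic homomorphism. It suffices to find positive definite maps $\theta_k:G\to M_{d_k}(\C)$ with
\begin{equation}\label{eq:goal}
\theta_k(1)=1,\qquad\|\theta_k(g)-a_k(g)\|_2\to0\quad(g\in G).
\end{equation}
Indeed, dilating the $\theta_k$ gives weak ucp-stability. If we choose $a_k$ with $\tau(a_k(g))\to0$ for $g\ne1$, then the ucp extensions of the $\theta_k$ witness the factorization property.

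Let $u_g\in L(G)$ be the canonical unitaries, and take $f_j$ as in \eqref{eq:Reiter}. In $M_{d_k}(\C)\otimes L(G)$, put
$$w_k(g)=a_k(g)\otimes u_g,\qquad\xi_k=\sum_{n\in N}f_{j(k)}(n)\,w_k(n).$$
The $u_g$ are orthonormal, so $(\id\otimes\tau)(\xi_k\xi_k^*)=1$. For the same reason, \eqref{eq:Reiter} shows that if $j(k)\to\infty$ slowly enough, then
$$\|[w_k(g),\xi_k]\|_2\to0,\qquad\|w_k(n)\xi_k-\xi_k\|_2\to0\qquad(g\in G,\ n\in N).$$

Consider the algebra
$$Q_k=M_{d_k}(\C)\otimes L(G)\,\overline\otimes\,L^\infty(0,\|\xi_k\|^2).$$
Give it the finite trace $\widehat\tau=\tau\otimes\tau\otimes\int dt$, and measure $2$-norms in $Q_k$ with respect to $\widehat\tau$. Let $T=\id\otimes\tau\otimes\int dt:Q_k\to M_{d_k}(\C)$ be the partial trace. Let $p_k\in Q_k$ be the projection $t\mapsto1_{(t,\infty)}(\xi_k\xi_k^*)$. By Lemma \ref{lem:Connes}, $T(p_k)=1$ and
\begin{equation}\label{eq:p}
\|[w_k(g),p_k]\|_2\to0,\qquad\|w_k(n)p_k-p_k\|_2\to0.
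\end{equation}
It follows from $T(p_k)=1$ that $\widehat\tau(p_k)=1$, and that $\|(x\otimes1)p_k\|_2=\|x\|_2$ for $x\in M_{d_k}(\C)$. In particular,
$$\|(w_k(g)w_k(h)-w_k(gh))p_k\|_2=\|a_k(g)a_k(h)-a_k(gh)\|_2\to0.$$

Together with \eqref{eq:p}, this shows that the contractions $p_kw_k(g)p_k$ are asymptotically unitary and multiplicative in $p_kQ_kp_k$, and asymptotically depend only on $q(g)$. Their traces $\tau(\xi_k\xi_k^*w_k(g))$ vanish for $g\notin N$. Since $G$ is hyperlinear, $p_kQ_kp_k$ embeds in a matrix ultraproduct. Apply Lemma \ref{lem:stab} there, and compose with the trace preserving conditional expectation onto $p_kQ_kp_k$. We obtain positive definite maps $\psi_k:\Gamma\to p_kQ_kp_k$ with $\psi_k(1)=p_k$ and
$$\|\psi_k(q(g))-p_kw_k(g)\|_2\to0\qquad(g\in G).$$

Define $\theta_k(g)=T\big(\psi_k(q(g))(1\otimes u_g^*)\big)$. This map is positive definite by Lemma \ref{lem:slice}, and $\theta_k(1)=T(p_k)=1$. Moreover,
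$$T\big(p_kw_k(g)(1\otimes u_g^*)\big)=T(p_k)a_k(g)=a_k(g).$$
Hence $\theta_k(g)-a_k(g)=T(y_k)$, where $y_k=\big(\psi_k(q(g))-p_kw_k(g)\big)(1\otimes u_g^*)$. We have $y_k=p_ky_k$ and $\|y_k\|_2\to0$. For $x\in M_{d_k}(\C)$,
$$|\tau(xT(y_k))|=|\widehat\tau((x\otimes1)p_ky_k)|\le\|x\|_2\|y_k\|_2.$$
So $\|T(y_k)\|_2\le\|y_k\|_2\to0$, which proves \eqref{eq:goal}.
\end{proof}

\section{From projective representations to splittings}\label{sec:coh}

We end with the lemma used in Section \ref{sec:main}. For the universal coefficient theorem, see \cite{Br}.

\begin{lem}\label{lem:coh}
Let $\Gamma$ be a finitely generated group.
\begin{enumerate}
\item The cocycle of a finite dimensional projective unitary representation of $\Gamma$ is a coboundary on a finite index subgroup.
\item Assume that all finite index subgroups of $\Gamma$ have finite abelianization. Let $A$ be a countable abelian group and $c\in Z^2(\Gamma,A)$. If each $\chi\circ c$, $\chi\in\widehat A$, is a coboundary on some finite index subgroup, then so is $c$.
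\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sigma:\Gamma\to U(d)$ be a projective representation. The group $B=\T\sigma(\Gamma)\cap SU(d)$ is an extension of a quotient of $\Gamma$ by a finite group of scalars. It is finitely generated and linear, hence residually finite. Choose a finite index subgroup $B_0\le B$ containing no nontrivial scalar. The elements $\gamma$ for which $\T\sigma(\gamma)$ meets $B_0$ form a finite index subgroup of $\Gamma$. On this subgroup, sending $\gamma$ to the unique point of $\T\sigma(\gamma)\cap B_0$ defines a true representation.

(2) For a finite index subgroup $\Lambda$, let $A_\Lambda$ be the image of the map $H_2(\Lambda,\Z)\to A$ defined by $c$. Since $H^2(\Lambda,\T)=\Hom(H_2(\Lambda,\Z),\T)$, the cocycle $\chi\circ c$ is a coboundary on $\Lambda$ exactly when $\chi$ lies in the annihilator $A_\Lambda^\perp$.

These annihilators form a countable directed family of closed subgroups covering the compact group $\widehat A$. By Baire's theorem one of them is open, hence of finite index. By directedness, one of them is all of $\widehat A$. Thus $A_\Lambda=0$ for some $\Lambda$.

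By the universal coefficient theorem, the class of $c|_\Lambda$ then comes from $\Ext(\Lambda/[\Lambda,\Lambda],A)$. It therefore vanishes on $[\Lambda,\Lambda]$, which has finite index in $\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT} V. Alekseev, J. Liu and A. Thom, \emph{Spectral gap, internality of relative commutants, and non-hyperlinear groups}, arXiv:2609.37761.

\bibitem{BL} O. Becker and A. Lubotzky, \emph{Group stability and property (T)}, J. Funct. Anal. \textbf{278} (2020), 108298.

\bibitem{Br} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{BJ} P. Burton and K. Juschenko, \emph{The dyadic de Cornulier--Thom group is hyperlinear and nonsofic}, arXiv:2612.02968.

\bibitem{CF} S. Chakraborty and F. Flores, \emph{Connes-embeddability and twisted group von Neumann algebras}, arXiv:2609.40246.

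\bibitem{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem{De} P. Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{287} (1978), A203--A208.

\bibitem{Do} A. Dogon, \emph{Flexible Hilbert--Schmidt stability versus hyperlinearity for property (T) groups}, arXiv:2211.10492.

\bibitem{DV} A. Dogon and I. Vigdorovich, \emph{Hyperlinearity, stability and asymptotic spectral gap of higher rank lattices}, arXiv:2506.20843.

\bibitem{ES} G. Elek and E. Szab\'o, \emph{Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property}, Math. Ann. \textbf{332} (2005), 421--441.

\bibitem{FW} F. Fournier-Facio and R. Willett, \emph{The Local Lifting Property, Property FD, and stability of approximate representations}, arXiv:2603.18456.

\bibitem{FK} K. Fujiwara and M. Kapovich, \emph{On quasihomomorphisms with noncommutative targets}, Geom. Funct. Anal. \textbf{26} (2016), 478--519.

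\bibitem{GT} L. Gohla and A. Thom, \emph{High-dimensional expansion and soficity of groups}, arXiv:2403.09582.

\bibitem{Gr} K. W. Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) \textbf{7} (1957), 29--62.

\bibitem{ISW} A. Ioana, P. Spaas and M. Wiersma, \emph{Cohomological obstructions to lifting properties for full C$^*$-algebras of property (T) groups}, Geom. Funct. Anal. \textbf{30} (2020), 1402--1438.

\bibitem{Ki} E. Kirchberg, \emph{Discrete groups with Kazhdan's property T and factorization property are residually finite}, Math. Ann. \textbf{299} (1994), 551--563.

\bibitem{LV} A. Levit and I. Vigdorovich, \emph{Characters of solvable groups, Hilbert--Schmidt stability and dense periodic measures}, arXiv:2206.02268.

\bibitem{LZ} A. Lubotzky and R. J. Zimmer, \emph{Variants of Kazhdan's property for subgroups of semisimple groups}, Israel J. Math. \textbf{66} (1989), 289--299.

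\bibitem{Ra} F. R\u adulescu, \emph{The von Neumann algebra of the non-residually finite Baumslag group $\langle a,b\mid ab^3a^{-1}=b^2\rangle$ embeds into $R^\omega$}, arXiv:math/0004172.

\bibitem{St} J. R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. \textbf{88} (1968), 312--334.

\bibitem{Th1} A. Thom, \emph{Examples of hyperlinear groups without factorization property}, Groups Geom. Dyn. \textbf{4} (2010), 195--208.

\bibitem{Th2} A. Thom, \emph{A conditional construction of a nonhyperlinear group and the centralizer problem}, arXiv:2609.27795.

\bibitem{Th3} A. Thom, \emph{Permutation stability of the integral special linear group and applications}, arXiv:2612.24298.

\bibitem{TD} R. Tucker-Drob, \emph{Invariant means and the structure of inner amenable groups}, arXiv:1407.7474.

\end{thebibliography}

\end{document}
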